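# Coherent states, Gaussian packets, and the N-dimensional oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The O(2,1) coherent states of the $N$-dimensional isotropic oscillator are known to look Gaussian at large amplitude $k$ and fixed angular momentum $\ell$. Their radial distribution is determined here uniformly in $N$, $\ell$, $k$ and time. The squared radius is exactly a sum of two independent terms, one free of the time and the other free of $N$ and $\ell$. Every state obeys Gaussian tail bounds, and the radial variance always lies below that of the one-dimensional coherent state precisely when $2\ell+N\ge3$. The distribution is within $7/\sqrt{{\rm Var}\,r^2}$ of an explicit Gaussian, and is asymptotically Gaussian if and only if ${\rm Var}\,r^2\to\infty$. Away from the inner turning point, the known $\ell$-independent Gaussian is correct exactly when $\ell+N/2\ll|k|^{3/4}$. The packet stays Gaussian through a whole period exactly when $\ell+N/2\gg1+|k|^{3/4}$. An Airy profile separates the two regimes.

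## I Introduction

Few quantum states are as useful as the Gaussian packet of the one-dimensional oscillator, which follows the classical motion without changing its width. It is natural to ask how much of this survives in $N$ dimensions at sharp angular momentum. Hagen [1] used the O(2,1)$\times$O($N$) structure of that problem to construct coherent states for each $\ell$, and found that their radial density goes over into the one-dimensional Gaussian at large amplitude. His limit is pointwise, is taken at fixed $N$ and $\ell$, and is derived for radii much larger than the amplitude of oscillation. The aim here is to replace it by results valid for all values of the parameters, and to decide exactly when a Gaussian emerges.

In the dimensionless variables of [1] the Hamiltonian is $2\omega J_3$, with
$$J_3=\tfrac14({\bf P}^2+{\bf Q}^2),\qquad K_1=\tfrac14({\bf Q}^2-{\bf P}^2),\qquad K_2=-\tfrac14({\bf P}\cdot{\bf Q}+{\bf Q}\cdot{\bf P}).$$
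The operators $K_\pm=K_1\pm iK_2$ satisfy
$$[K_-,K_+]=2J_3,\qquad r^2\equiv{\bf Q}^2=2J_3+K_++K_-.\tag{1}$$
The radial problem depends only on $\alpha=\ell+N/2-1$, where for $N=1$ the values $\ell=0,1$ label the parity. The coherent state defined by $K_-|k\rangle=k|k\rangle$ has the wave function [1]
$$\langle r|k\rangle\propto r^{1-N/2}e^{-r^2/2}I_\alpha(2r\sqrt k).\tag{2}$$
Time evolution sends $k$ to $ke^{-2i\omega t}$, so a statement about all complex $k$ is a statement about all times. Everything below holds for $\alpha=-\frac12$ and for any real $\alpha\ge0$, which also covers the oscillator with an added inverse square potential.

The abbreviations
$$x=2|k|,\qquad a=2|{\rm Re}\sqrt k|,\qquad {\cal E}=\sqrt{\alpha^2+x^2},\qquad m=\langle r^2\rangle,\qquad V={\rm Var}\,r^2$$
are used throughout. If $k$ is initially positive, then $a=2\sqrt{|k|}\,|\cos\omega t|$. Gaussian distributions of mean $b$ and variance $\sigma^2$ are written ${\cal N}(b,\sigma^2)$, so that the one found in [1] is ${\cal N}(a,\frac12)$. The total variation distance $d$ between two distributions is the largest difference of the probabilities they assign to a set.

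The states (2) are those of Barut and Girardello [2], and coherent states of the radial oscillator have a considerable literature [3–7]. It is known that $\langle K_1\rangle$ and $\langle K_2\rangle$ move classically and that their uncertainty product is minimal [6,7]. Plots in [7] show a packet which narrows near the origin and develops several peaks there when $|k|\gg\ell$. Semiclassical theory [8] describes the propagation of Gaussians along a fixed orbit that avoids the singularity, but is not uniform as the orbit approaches the origin. No general bound on the width of (2), and no criterion for it to be Gaussian, seems to have been given.

Section **II** derives an exact decomposition of $r^2$. Section **III** proves for all $u\ge0$ that
$${\rm Prob}\{\pm(r-\sqrt m)\ge u\}\le e^{-u^2},$$
and that ${\rm Var}\,r<\frac12$ when $\alpha\ge\frac12$. Section **IV** establishes the central estimate
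$$d\big(r,{\cal N}(\sqrt m,V/4m)\big)\le 7/\sqrt V .$$
Section **V** finds the exact range of validity of the limit in [1], the non-Gaussian limits, and the optimal order of the error over a period. The case $N=1$ is taken up in **VI**, and **VII** collects the conclusions.

## II Radial distribution of the coherent states

By (2) the variable $Y=r^2$ has the density
$$f(Y)=e^{-Y-2{\rm Re}\,k}\,|I_\alpha(2\sqrt{kY})|^2/I_\alpha(x),$$
with $k=0$ understood as a limit. The normalization follows from Weber's integral [9],
$$\int_0^\infty e^{-pY}I_\alpha(b\sqrt Y)I_\alpha(c\sqrt Y)\,dY={1\over p}\,e^{(b^2+c^2)/4p}I_\alpha\Big({bc\over2p}\Big),\qquad {\rm Re}\,p>0 .$$
The same integral gives, for ${\rm Re}\,s<1$,
$$M(s)\equiv\langle e^{sY}\rangle=y\,e^{2(y-1){\rm Re}\,k}\,{I_\alpha(xy)\over I_\alpha(x)},\qquad y={1\over1-s}.\tag{3}$$

Let a subscript $0$ refer to the inner turning point $k=-|k|$, where $a=0$. Since $a^2=x+2{\rm Re}\,k$, Eq. (3) factorizes as $M=M_0\,e^{a^2(y-1)}$. The second factor is the generating function of
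$$Z=\xi_1+\dots+\xi_\nu ,$$
where $\nu$ is a Poisson variable of mean $a^2$ and the $\xi_j$ are independent exponential variables of mean one. Up to scale, $Z$ is the noncentral chi-squared variable with zero degrees of freedom [10]. One therefore has the identity of distributions
$$Y=Y_0+Z,\qquad Y_0\text{ and }Z\text{ independent}.\tag{4}$$
The first term does not depend on time, and the second does not depend on $N$ or $\ell$. The square of an ${\cal N}(a,\frac12)$ variable has generating function $y^{1/2}e^{a^2(y-1)}$, so it contains the very same $Z$. The whole difference from the one-dimensional packet thus resides in $Y_0$.

To proceed one introduces
$$v(z)={1\over2}+{zI_\alpha'(z)\over I_\alpha(z)},\qquad h(z)=v-zv',\qquad {\cal E}(z)=\sqrt{\alpha^2+z^2}.$$
It is shown in the Appendix that for $z>0$
$$h>-\tfrac12,\qquad v^2={\cal E}(z)^2-\tfrac14+h,\qquad 0\le v\le{\cal E}(z)+\tfrac12,\tag{5}$$
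and that
$$h\ge(v^2-z^2)/v>0\qquad(\alpha\ge\tfrac12).\tag{6}$$
These extend to $z=0$ by continuity, with (6) remaining strictly positive there. Regarded as a function of $y$, the logarithm $L=\ln M$ satisfies
$$yL'=\tfrac12+v(xy)+2y\,{\rm Re}\,k,\qquad y^2L''=-\tfrac12-h(xy).\tag{7}$$
Since $m=L'(1)$ and $V=2L'(1)+L''(1)$, this yields
$$m=m_0+a^2,\quad V=V_0+2a^2,\quad m_0=\tfrac12+v(x)-x,\quad V_0=2m_0-\tfrac12-h(x).\tag{8}$$
In particular $V<2m$ and $V_0<2m_0$.

The algebra supplies one further relation. At $k=-|k|$ the normalized wave function in $L^2(dY)$ is the real function $g\propto e^{-Y/2}J_\alpha(\sqrt{2xY})$. In this representation $K_2=iT$ with $T=Y\partial_Y+\frac12$. For real $k$ one has $2iK_2g=(K_+-k)g$, so that (1) gives
$$\|Tg\|^2=\tfrac14\langle[K_-,K_+]\rangle=\tfrac12\langle J_3\rangle=\tfrac14(m_0+x).$$
Also $2gTg=(Yg^2)'$, and hence the scalar product of $Tg$ with $(Y-m_0)g$ is $-m_0/2$. Upon defining
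$$\rho={2V_0\over m_0}Tg+(Y-m_0)g,\qquad B={m_0^2\over m_0+x},$$
one finds
$$\|\rho\|^2=V_0(V_0-B)/B.\tag{9}$$
Thus $V_0\ge B$, which is the uncertainty relation for $r^2$ and $K_2$. What matters here is that this relation is almost saturated. For $\alpha\ge\frac12$, Eqs. (6) and (8) give
$$V_0\le{1\over2}+{(v-x)^2\over v}\le{1\over2}+{(v-x+\frac12)^2\over v+\frac12},$$
with $v=v(x)$. That is,
$$B\le V_0\le B+\tfrac12\qquad(\alpha\ge\tfrac12).\tag{10}$$

These results make $m$ and $V$ explicit. Set
$$W={({\cal E}-x)^2\over{\cal E}}={\alpha^4\over{\cal E}({\cal E}+x)^2},$$
with $W=0$ if ${\cal E}=0$. By (5), $m_0\le{\cal E}-x+1$ in all cases.

For $\alpha\ge\frac12$ one has $v^2>{\cal E}^2-\frac14\ge({\cal E}-\frac12)^2$, so that $m_0\ge{\cal E}-x$. As $B$ increases with $m_0$, it follows that
$$W\le B\le{({\cal E}-x+1)^2\over{\cal E}+1}\le W+1 .$$
For $|\alpha|\le\frac12$ one has instead $W\le{\cal E}-x\le\frac12$, $0<m_0\le\frac32$ and $0<V_0\le3$. In every case, therefore,
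$$|m-({\cal E}+2{\rm Re}\,k)|\le1,\qquad |V-(W+2a^2)|\le3.\tag{11}$$
Here ${\cal E}+2{\rm Re}\,k$ is the value of $r^2$ on the classical orbit of energy $\omega{\cal E}$ and angular momentum $|\alpha|$, while $W+2a^2=|{\cal E}+2k|^2/{\cal E}$.

## III Width of the coherent states

By (5) and (7), $L$ is concave for $y>0$. It lies below its tangent at $y=1$, so
$$\langle e^{sY}\rangle\le\exp\big(ms/(1-s)\big),\qquad s<1 .$$
Markov's inequality is now applied to $e^{sY}$, with $s=u/(\sqrt m+u)$ for the upper tail and $s=-u/(\sqrt m-u)$ for the lower one. The lower tail is empty when $u\ge\sqrt m$. The exponent reduces to $-u^2$ in both cases, and there results
$${\rm Prob}\{r\ge\sqrt m+u\}\le e^{-u^2},\qquad {\rm Prob}\{r\le\sqrt m-u\}\le e^{-u^2}.\tag{12}$$
This holds for all $N$, $\ell$, $k$ and $u\ge0$, even when the density has many peaks.

For $\alpha\ge\frac12$ more is true. By (6) and (7) the function $L-\frac12\ln y$ is also concave, and $b^2\equiv m-\frac12$ is positive. Hence
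$$M(s)\le y^{1/2}e^{b^2(y-1)}=\langle e^{sX^2}\rangle ,$$
where $X$ has the distribution ${\cal N}(b,\frac12)$. The representation
$$\sqrt Y={1\over2\sqrt\pi}\int_0^\infty(1-e^{-sY})s^{-3/2}ds$$
then gives $\langle r\rangle\ge\langle|X|\rangle>b$. Consequently, for all $k$,
$${\rm Var}\,r<\tfrac12\qquad(\alpha\ge\tfrac12).\tag{13}$$

Neither the constant nor the condition on $\alpha$ can be improved. Take $k>0$ large with $\alpha$ fixed, and put $\mu=\alpha^2-\frac14$. The density of $r$ is proportional to $e^{-(r-a)^2}S(ar)^2$, where Hankel's expansion gives
$$\ln S(z)^2\equiv\ln\big[2\pi ze^{-2z}I_\alpha(z)^2\big]=-\mu/z+{\rm const}/z^2+O(z^{-3}).$$
By (12) only $|r-a|\le a/2$ need be considered. There the logarithm of the density is a linear function of $u=r-a$, minus $(1+\mu/a^4)u^2$, with an error $O((1+|u|^3)a^{-5})$. Thus
$${\rm Var}\,r={1\over2}-{\alpha^2-\frac14\over2a^4}+O(a^{-5}).\tag{14}$$
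The value $\frac12$ is approached for every $\alpha$, and it is exceeded when $0\le\alpha<\frac12$. The remaining case $\alpha=-\frac12$ is settled in section **VI**.

## IV Gaussian approximation of the coherent states

The shape of the packet is obtained by Stein's method, in the form which uses an integration by parts identity [11]. The only result needed is the following [12, Lemma 2.4]. For any Borel set $A$ with standard Gaussian probability $\Phi(A)$, the equation
$$F'(u)-uF(u)=1_A(u)-\Phi(A)$$
has an absolutely continuous solution with $|F|\le\sqrt{\pi/2}$ and $|F'|\le2$.

Each term of (4) obeys such an identity. Let $F$ be any bounded function with bounded derivative. Multiplying the definition of $\rho$ by $Fg$ and integrating by parts gives
$$\langle(Y_0-m_0)F(Y_0)\rangle={V_0\over m_0}\langle Y_0F'(Y_0)\rangle+\int Fg\rho\,dY.\tag{15}$$
The last term is at most $\|\rho\|\sup|F|$ in magnitude.

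For given $\nu$ the variable $Z$ has a gamma distribution, so $\langle(Z-\nu)F(Z)\rangle=\langle ZF'(Z)\rangle$. The Poisson law of $\nu$ gives, with $\xi$ a further exponential variable,
$$\langle(\nu-a^2)F(Z)\rangle=a^2\langle F(Z+\xi)-F(Z)\rangle=a^2\langle F'(Z+\xi)\rangle=\langle\nu F'(Z)\rangle .$$
Adding these two relations yields
$$\langle(Z-a^2)F(Z)\rangle=\langle(Z+\nu)F'(Z)\rangle.\tag{16}$$
The variable $Z+\nu$ has mean $2a^2$ and variance $a^2\langle(1+\xi)^2\rangle=5a^2$.

Since $Y_0$ and $Z$ are independent, each identity may be applied with the other variable held fixed. The outcome has the form
$$\big|\langle(Y-m)F(Y)\rangle-\langle\Theta F'(Y)\rangle\big|\le\delta\sup|F|,$$
with $\Theta$ and $\delta$ chosen according to the size of $V_0$.

(i) If $V_0>3$, then $\alpha>\frac12$. Equations (9) and (10) give $\|\rho\|^2\le V_0/2B<1$. One takes $\Theta=V_0Y_0/m_0+Z+\nu$ and $\delta=1$. Because $V_0<2m_0$,
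$$\langle(\Theta-V)^2\rangle=V_0^3/m_0^2+5a^2\le4V .$$

(ii) If $V_0\le3$, Eq. (15) is not used, and its left side is simply bounded by $\sqrt{V_0}\sup|F|$. One takes $\Theta=Z+\nu$ and $\delta=\sqrt3$. Then
$$\langle(\Theta-V)^2\rangle=V_0^2+5a^2\le3V .$$

Evaluating Stein's equation at $U=(Y-m)/\sqrt V$ and averaging now gives
$$|{\rm Prob}\{U\in A\}-\Phi(A)|\le{2\over V}\langle|\Theta-V|\rangle+\sqrt{\pi\over2}\,{\delta\over\sqrt V}.$$
The coefficient of $V^{-1/2}$ is at most $4+\sqrt{\pi/2}$ in case (i), and at most $2\sqrt3+\sqrt{3\pi/2}$ in case (ii). Both are less than 6, so
$$d\big(r^2,{\cal N}(m,V)\big)\le6/\sqrt V.\tag{17}$$

It remains to pass from $r^2$ to $r$, and one may assume $V\ge1$. Write $r=\sqrt m+u\sqrt{V/4m}$. Then $U=u+\eta u^2$, where
$$\eta=\sqrt V/4m\le1/(2\sqrt V)\le\tfrac12 .$$
The standard Gaussian density $\varphi(U)$ corresponds to $p(u)=(1+2\eta u)\varphi(u+\eta u^2)$ on $u>-1/2\eta$, and $p$ is set to zero elsewhere. The quantity $1-p(u)/\varphi(u)$ is at most $\eta u^3+\frac12\eta^2u^4$ for $u\ge0$, and at most $2\eta|u|$ for $u<0$. Hence
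$$\int(\varphi-p)_+\,du\le{4\eta\over\sqrt{2\pi}}+{3\eta^2\over4}\le2\eta\le{1\over\sqrt V}.$$
Adding this to (17), one obtains for all $N$, $\ell$ and $k$
$$d\big(r,{\cal N}(\sqrt m,V/4m)\big)\le7/\sqrt V.\tag{18}$$

The Gaussian in (18) is in general not rigid. For large $W$, Eq. (11) shows that its variance is asymptotically
$${|{\cal E}+2k|^2\over4{\cal E}({\cal E}+2{\rm Re}\,k)} .$$
This equals $\frac14(1+x/{\cal E})$ at the outer turning point and $\frac14(1-x/{\cal E})$ at the inner one, and so accounts for the narrowing observed in [7].

## V Limiting shapes of the coherent states

In this section $\alpha$ and $k$ vary together in an arbitrary manner.

### The rigid Gaussian

Suppose that $a\to\infty$, and put $\beta=\alpha^2/(4xa)$. Since $x\ge a^2/2$, one has
$${{\cal E}-x\over a}={4\beta\over1+{\cal E}/x},\qquad 1\le{{\cal E}\over x}\le\sqrt{1+{8\beta\over a}} .$$
Along a subsequence $\beta$ either converges or tends to infinity.

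If it converges, (11) gives $m=a^2+2a\beta+o(a)$ and $V=2a^2+O(a)$. By (18), $r-a$ then approaches ${\cal N}(\beta,\frac12)$, whose distance from ${\cal N}(0,\frac12)$ is ${\rm erf}(\beta/2)$. If $\beta\to\infty$, then $m_0/a\to\infty$ and so $\sqrt m-a\to\infty$. In that case (12) shows that the distance from ${\cal N}(a,\frac12)$ tends to one. Thus, uniformly in $N$, $\ell$ and $k$,
$$d\big(r,{\cal N}(a,\tfrac12)\big)={\rm erf}\Big({\alpha^2\over16|k|a}\Big)+o(1)\qquad(a\to\infty).\tag{19}$$

For bounded $a$ the distance cannot tend to zero, since the Gaussian retains weight on $r<0$. The limit of [1] therefore holds in total variation if and only if $a\to\infty$ and $\alpha^2=o(|k|a)$. At a fixed time with $\cos\omega t\ne0$ and $|k|\to\infty$, the condition is $\alpha=o(|k|^{3/4})$.

### The non-Gaussian limits

Suppose now that $|k|\to\infty$, that $a$ converges, and that
$$\alpha^4/16|k|^3\to\gamma^3<\infty .$$
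Fix a real $s<1$ and put $z=xy$. Then
$${\cal E}(z)-z={\alpha^2\over2z}-{\alpha^4\over8z^3}+o(1).$$
The bounds $V_0>0$ and $m_0\le{\cal E}-x+1$, applied with $z$ in place of $x$, give $h(z)<2({\cal E}(z)-z+1)=o(x)$. By (5) it follows that $v(z)={\cal E}(z)+o(1)$. Equation (7) then yields, locally uniformly in $s$,
$${d\over ds}\ln M_0=y\big[\tfrac12+v(z)-z\big]={\alpha^2\over4|k|}+{1\over2(1-s)}-{\gamma^3\over4}(1-s)^2+o(1).$$
Upon integration,
$$\big\langle e^{s(Y-\alpha^2/4|k|)}\big\rangle\to{1\over\sqrt{1-s}}\exp\Big({\gamma^3\over12}\big[(1-s)^3-1\big]+{a^2s\over1-s}\Big).\tag{20}$$

Convergence of generating functions near $s=0$ implies convergence in distribution [13]. The limit is identified by the formula [14]
$$\int_{-\infty}^\infty e^{pu}{\rm Ai}(u)^2du={e^{p^3/12}\over2\sqrt{\pi p}},\qquad p>0 .$$
Thus $r^2-\alpha^2/4|k|$ tends in distribution to $A_\gamma+Z$, with independent terms. For $\gamma>0$ the variable $A_\gamma$ has the density
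$$2\sqrt{\pi/\gamma}\;e^{-\gamma^3/12}\,e^{-u}\,{\rm Ai}(-u/\gamma)^2,\tag{21}$$
and $A_0$ is the square of an ${\cal N}(0,\frac12)$ variable. The oscillations of (21) are the limiting form of the peaks at the inner turning point.

This also gives the converse of (18). Let $V$ be bounded along some sequence, so that $a$ and $W$ are bounded by (11). If ${\cal E}$ is bounded, a subsequence converges to one of the distributions (3). If ${\cal E}\to\infty$, then $x/{\cal E}\to1$ and $W\sim\alpha^4/4x^3$, so (20) applies to a subsequence. Either way a translate of $Y$ has a limit whose generating function diverges as $s\to1$. Such a limit is neither a Gaussian nor a point mass.

Now if the distance of $r$ from some ${\cal N}(b,\sigma^2)$ tended to zero, positivity of $r$ would force $b/\sigma\to\infty$. Then $(Y-b^2)/2b\sigma$ would tend to a standard Gaussian. This contradicts the convergence of types theorem [13], by which two nondegenerate limits of affine images of one sequence are affine images of each other. Hence **the radial distribution is asymptotically Gaussian if and only if $V\to\infty$.**

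### The error over a complete period

Let $D$ be the supremum, over the phase of $k$, of the distance from $r$ to the set of all Gaussians. It will be shown that there are absolute constants $c,C>0$ such that
$${c\over\sqrt{1+W}}\le D\le{C\over\sqrt{1+W}}.\tag{22}$$
Equivalently, $D$ is of the exact order $\min\{1,(\alpha^2+4|k|^2)^{3/4}/\alpha^2\}$. The upper bound follows from (11) and (18).

If the lower bound failed, there would be a sequence with $D\sqrt{1+W}\to0$. The criterion just proved, applied at the inner turning point, forces $W\to\infty$. Then also $\alpha\to\infty$, since $W\le|\alpha|$.

Pass to a subsequence along which $x/{\cal E}$ converges. Choose $k$ negative if the limit is one, and nonnegative otherwise. Then $\epsilon=2k/{\cal E}$ has its limit in $\{-1\}\cup[0,1)$, and by (11)
$$V={\cal E}(1+\epsilon)^2+O(1),\qquad m={\cal E}(1+\epsilon)+O(1).$$
In both cases $V$ is of the same order as $W$.

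Let $\Lambda(s)=\ln M(s)$ and $\Delta(z)=v(z)-\frac12-{\cal E}(z)$. With $z=xy$, and with $\pm$ the sign of $k$, Eq. (7) gives
$$\Lambda''(s)=y^2\Big[{({\cal E}(z)\pm z)^2\over{\cal E}(z)}+1+\Delta+z\Delta'\Big].$$
For complex $|s|\le\frac12$ one has $\frac23\le|y|\le2$ and $|\arg y|\le\pi/6$. In this region $|{\cal E}(z)|$ and $|{\cal E}(z)+z|$ are of order ${\cal E}$, and ${\cal E}(z)-z=\alpha^2/({\cal E}(z)+z)$.

The Appendix shows that $|\Delta|\le\sqrt2$ for $|\arg z|\le\pi/4$. By Cauchy's estimate, $\Delta+z\Delta'$ is therefore bounded in the smaller sector, and so $\Lambda''=O(V)$. A second use of Cauchy's estimate gives $\Lambda''''=O(V)$ for $|s|\le\frac14$, and also
$$\kappa\equiv\Lambda'''(0)=(2+2\epsilon-\epsilon^2)V+O(1).$$

By assumption there is a variable $\tilde r$ with distribution ${\cal N}(b,\sigma^2)$ such that $d(r,\tilde r)=o(V^{-1/2})$. Comparison with (18) shows that $\sigma^2\sim V/4m\le\frac12$ and $b^2\sim m$. The logarithm of the generating function of $\tilde r^2$ is
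$$\tilde\Lambda(s)=-\tfrac12\ln(1-2\sigma^2s)+{b^2s\over1-2\sigma^2s}.$$
Hence $\tilde\Lambda''(0)\sim V$, $\tilde\Lambda''''=O(V)$ for $|s|\le\frac14$, and
$$\tilde\kappa\equiv\tilde\Lambda'''(0)=24b^2\sigma^4+8\sigma^6=\tfrac32(1+\epsilon)V+o(V).$$

Put $\tau=V^{-1/2}$. The first two cumulants cancel in the combination
$${M(2i\tau)\over M(i\tau)^3M(-i\tau)}=\exp\big(-i\kappa\tau^3+O(1/V)\big),$$
and likewise for $\tilde r^2$. On the imaginary axis the two generating functions differ by at most $2d(r,\tilde r)=o(\tau)$. Both have modulus tending to $e^{-1/2}$ at $\pm i\tau$. The two combinations therefore differ by $o(\tau)$, which requires $\kappa-\tilde\kappa=o(V)$. But
$$(\kappa-\tilde\kappa)/V=\tfrac12(1-\epsilon)(1+2\epsilon)+o(1),$$
and this has a nonzero limit. The contradiction proves (22).

## VI The N=1 Case

For $N=1$ the radius is $|Q|$, and the states (2) are the even and odd superpositions of two ordinary coherent states [3]. The odd state has $\alpha=\frac12$, so (13) applies to it.

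The even state has $\alpha=-\frac12$. For $k>0$ its density in $Q$ is proportional to
$$e^{-(Q-a)^2}+e^{-(Q+a)^2}+2e^{-a^2-Q^2}.$$
This gives
$$\langle r^2\rangle={1\over2}+{a^2\over1+e^{-a^2}},\qquad \langle r\rangle={a\over1+e^{-a^2}}+O(e^{-a^2}),$$
and therefore
$${\rm Var}\,r=\tfrac12+a^2e^{-a^2}\big(1+O(1/a)\big).$$
The value $\frac12$ is exceeded for large $a$, although by an exponentially small amount.

Together with (13) and (14), this shows that ${\rm Var}\,r<\frac12$ holds for all $k$ if and only if $2\ell+N\ge3$. The only exceptions are the $\ell=0$ states in one and two dimensions, and even these obey (12) and (18).

## VII Conclusion

The Gaussian limit of [1] has been replaced by the exact decomposition (4) and the bounds (12) and (18), which hold in every dimension, at every angular momentum and amplitude, and at all times. At large amplitude the shape of the packet is governed by the ratio $\alpha/|k|^{3/4}$.

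- When the ratio is small, the packet is the rigid one-dimensional Gaussian, except near the inner turning point.
- When it has a finite nonzero limit, the Gaussian is displaced as in (19) and takes the Airy form (21) at that turning point.
- When it is large, the packet is Gaussian throughout the period, with the center and varying width given in section **IV**. The error then has the exact order stated in (22).

The constants 6 and 7 are not claimed to be optimal, and those in (22) have not been evaluated. All of the results concern probability distributions. A comparably uniform description of the phase of the wave function remains to be given.

## Appendix

The Bessel inequalities used above are proved here. They belong to a well studied family [15,16], and no novelty is claimed for them. In particular, $h>0$ for $\alpha\ge\frac12$ is the log-concavity of $\sqrt zI_\alpha(z)$ proved in [15], which is known to fail at $\alpha=0$ [17].

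Bessel's equation and the product formula [9] over the positive zeros $j_n$ of $J_\alpha$ give
$$zv'={\cal E}(z)^2-(v-\tfrac12)^2,\qquad v=\alpha+\tfrac12+\sum_n{2z^2\over z^2+j_n^2}.\tag{A1}$$
Thus $v$ is nonnegative and increasing for $z>0$, whence $v\le{\cal E}(z)+\frac12$. With $\mu=\alpha^2-\frac14$ one also finds
$$h=v^2-z^2-\mu,\qquad zh'=2\mu-2(v-1)h,\qquad h(0)=\alpha+\tfrac12 .$$
It remains to establish (6) and $h>-\frac12$.

For $\alpha>\frac12$ one has $v>1$. The function $q=h-\mu/(v-1)$ vanishes at the origin and satisfies
$$zq'=-2(v-1)q+{\mu zv'\over(v-1)^2}.$$
It increases wherever it is negative, so it can never become negative. Hence $h>0$ and $vh\ge h+\mu=v^2-z^2>0$, which is (6). For $\alpha=\frac12$ one has $v=z\coth z>1$ and $h=v^2-z^2>0$, so (6) again holds.

For $0\le\alpha<\frac12$, suppose that $h$ first reaches $-\frac12$ at some point. There $0\ge zh'=2\mu+v-1$, so $v\le\frac32$. But the series in (A1) gives $zv'<2(v-\alpha-\frac12)$. This implies $h>2\alpha+1-v\ge-\frac12$, a contradiction.

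For $\alpha=-\frac12$ one has $h=-z^2/\cosh^2z$. This exceeds $-\frac12$ because $\cosh z>1+z^2/2\ge\sqrt2\,z$.

Finally, let $\alpha>0$ and $|\arg z|\le\pi/4$. By (A1) the function $\Delta=v-\frac12-{\cal E}(z)$ obeys
$$z\Delta'=-\big(v-\tfrac12+{\cal E}(z)\big)\Delta-z^2/{\cal E}(z),\qquad\Delta(0)=0 .$$
Since ${\rm Re}\,z^2\ge0$, the series in (A1) shows that ${\rm Re}(v-\frac12)\ge0$. Moreover ${\rm Re}\,{\cal E}(z)\ge|{\cal E}(z)|/\sqrt2$ and $|{\cal E}(z)|\ge|z|$. Along any ray in the sector, wherever $\Delta\neq0$, it follows that
$$|z|{d|\Delta|\over d|z|}\le|{\cal E}(z)|\Big(1-{|\Delta|\over\sqrt2}\Big).$$
Hence $|\Delta|$ can never exceed $\sqrt2$.
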